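\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bmo}{{\rm bmo}}
\newcommand{\h}{{\rm h}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathbb{R}^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Po}{\mathrm P}
\newcommand{\Rd}{\mathrm R_d}
\newcommand{\Wd}{\mathrm W_d}
\newcommand{\e}{\varepsilon}
\newcommand{\fk}{\mathsf k}
\newcommand{\fE}{\mathbf E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Duality for operator-valued local Hardy spaces]{A short proof of the duality theorem for operator-valued local Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
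We give a short proof of the theorem of Xia and Xiong that the dual of $\h_p^c(\R,\M)$ is $\bmo_q^c(\R,\M)$, where $1\le p<2$ and $q$ is conjugate to $p$. The kernel estimates for both directions come from one scalar $L_2$-inequality, which remains true in the operator order. The area function enters only through one increasing sequence of dyadic averages. The only deep result used is Junge's Doob inequality, and it is not needed when $p=1$. The identity $\h_q^c=\bmo_q^c$ for $2<q<\infty$ and the $\h_p$-$\h_q$ duality are recovered as a corollary.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction and Preliminaries}

This paper concerns the duality between Hardy and BMO spaces of operator-valued functions. The classical theorem of Fefferman and Stein \cite{FS72} was carried over to noncommutative martingales by Pisier and Xu \cite{PX97}. Junge and Xu \cite{JX03} then described the dual of the martingale space $H_p$, $1<p<2$, by a maximal norm, and Mei \cite{Mei07} obtained both results for operator-valued functions. Xia and Xiong \cite{XX} developed the operator-valued version of Goldberg's local spaces \cite{Gol}. Their theory rests on the duality
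\[
\h_p^c(\R,\M)^*=\bmo_q^c(\R,\M),\qquad 1\le p<2,\quad \frac1p+\frac1q=1,
\]
which is \cite[Theorem 2.11]{XX}. We reprove it for all these $p$, every dimension $d$ and every semifinite $\M$.

The proof in \cite{XX} adapts Mei's. In one direction it introduces two area functions truncated at a variable height, differentiates one with respect to the height, and dominates the other by a third, piecewise constant one. In the other direction it dualizes the maximal norm and estimates the resulting terms separately, with the help of $d+1$ adjacent dyadic filtrations. Mei's method also underlies \cite{XXX} and \cite{FHW}. Hong and Yin \cite{HY} found a shorter argument for the non-local spaces on the line. However, their spaces are defined by wavelet coefficients, and are identified with Mei's only after duality and interpolation have been developed.

\medskip

We work directly with the Poisson kernel and use two observations. The first is that the kernel estimates need not be integrated or dualized: they hold at each point, in the operator order. A single scalar inequality (Lemma \ref{local}) then gives the Carleson estimate, the inclusion of the test functions in $\h_p^c$, and the $\bmo_q^c$-majorant of the function representing a functional. The second is that one should discretize at the outset, by averaging over Whitney boxes that lie \emph{inside} the cone. These averages are adapted, and their sum is dominated pointwise by the square of the area function. So their partial sums do the work of all three auxiliary square functions. We also prove that the test functions are dense in $\h_p^c$, a point left implicit in \cite{XX}.

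The individual tools are not new. The scalar estimates behind Lemmas \ref{local} and \ref{carleson} go back to \cite{FS72}. Passing from Hilbert-valued to column inequalities is used in \cite{XXX}, and in the operator order in \cite[Corollary C.2]{Mei26}. Lemma \ref{tent} is a tent space inequality in the sense of \cite{CMS}. Its proof is the weighted Cauchy--Schwarz argument of martingale theory \cite{Gar,PX97,JX03}, and its closest predecessor is the wavelet version in \cite{HY}. Lemma \ref{maximal} is Mei's maximal inequality \cite{Mei07}; we derive it from Doob's inequality by averaging over translated grids, a device from \cite{FS71}. No result of \cite{XX} is used.

\subsection{Notation}
For numbers or positive operators, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$ and $p$, and $A\approx B$ means $A\lesssim B\lesssim A$. Cubes have sides parallel to the axes. We write $c_Q$, $l(Q)$ and $f_Q$ for the center of $Q$, its side length and the mean of $f$ on it, and $2^jQ$ for a concentric dilate.

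Let $\Po(s)=c_d(1+|s|^2)^{-\frac{d+1}2}$ be the Poisson kernel, and put $\varphi_\e=\e^{-d}\varphi(\cdot/\e)$ for any function $\varphi$. Define $\Phi$ by $\Phi_\e=\e\frac{\partial}{\partial\e}\Po_\e$. It is real and even, has mean zero, and
\begin{equation}\label{size}
|\Phi_\e(s)|\lesssim \Po_\e(s)\approx\frac{\e}{(\e+|s|)^{d+1}},\qquad
|\nabla\Phi_\e(s)|+|\nabla\Po_\e(s)|\lesssim\frac{\e}{(\e+|s|)^{d+2}}.
\end{equation}
We have $\Po_\e*\Po=\Po_{1+\e}\le(1+\e)\Po$. Since $\widehat\Phi(\xi)=-2\pi|\xi|e^{-2\pi|\xi|}$, we also have
\begin{equation}\label{planch}
\int_0^\infty\|\Phi_\e*u\|_2^2\,\frac{d\e}\e=\frac14\|u\|_2^2,\qquad u\in L_2(\R).
\end{equation}
We write $L_2(w;H)$ for the $H$-valued $L_2$-space on $\R$ with weight $w$, and set $\Rd=L_2(\Po)$ and $\Wd=L_2(1/\Po)$. These two spaces are dual to each other under the unweighted integral. Their weights are equivalent to the weights $(1+|t|^{d+1})^{\mp1}$ of \cite{XX}.

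\subsection{Noncommutative $L_p$-spaces}
Let $(\M,\tau)$ be a von Neumann algebra with a normal semifinite faithful trace, and let $\N=L_\infty(\R)\overline\otimes\M$. Let $S_\M$ be the union of the corners $e\M e$ over all projections $e$ of finite trace. For a Hilbert space $H$, the space $L_p(\M;H^c)$ consists of the columns $u$ in $L_p(B(H)\overline\otimes\M)$, with norm $\|(u^*u)^{1/2}\|_p$. If $p<\infty$, then $H\otimes S_\M$ is dense in it, and its dual is $L_q(\M;H^c)$ under $\la u,v\ra=\tau(v^*u)$; see \cite{JLX}. When $H=L_2(\mu)$ we write $u^*u$ as $\int|u|^2d\mu$.

A bounded operator $A$ between Hilbert spaces acts on columns as $A\otimes1$. All averages and convolutions of columns are understood in this sense. Since $(Au)^*(Au)=u^*(A^*A\otimes1)u$, we have
\begin{equation}\label{transfer}
\|A\xi\|\le\|B\xi\|\ \text{ for all }\xi\in H\quad\Longrightarrow\quad (Au)^*(Au)\le(Bu)^*(Bu)\ \text{ for all columns }u.
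\end{equation}
For example, $|\int\varphi u|^2\le\int|\varphi|\cdot\int|\varphi||u|^2$ and $|u_1+\dots+u_j|^2\le j\sum_i|u_i|^2$.

Let $1\le p<2$. H\"older's inequality gives $\|\int|h|^2\Po\|_{L_{q/2}(\M)}\lesssim\||h|^2\|_{L_{q/2}(\N)}$. This yields the first of the following continuous inclusions, and the second follows by duality:
\begin{equation}\label{incl}
L_q(\N;H^c)\subset L_q\big(\M;L_2(\Po;H)^c\big),\qquad L_p\big(\M;L_2(1/\Po;H)^c\big)\subset L_p(\N;H^c).
\end{equation}
Both respect the pairing given by $\tau\int$.

Junge's Doob inequality \cite{Jun} states the following. Let $1<r<\infty$, and let $(\E_k)$ be the trace preserving conditional expectations onto an increasing sequence of subalgebras of $\N$. For every positive $x\in L_r(\N)$, the $\E_kx$ have a common majorant of norm at most $C_r\|x\|_r$.

\begin{lem}\label{maximal}
Let $1<r\le\infty$ and $0\le x\in L_r(\N)$. There is $\widetilde x\in L_r(\N)$ such that $\Po_\e*x\le\widetilde x$ for all $\e>0$ and $\|\widetilde x\|_r\le C_{r,d}\|x\|_r$.
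\end{lem}

\begin{proof}
If $r=\infty$, take $\widetilde x=\|x\|_\infty$. Otherwise, let $\E_k^y$ be the averaging operator over the dyadic grid of side $2^{-k}$ translated by $y$. For $|k|\le n$, the mean of $\E_k^yx$ over $y\in[0,2^n)^d$ is $\Lambda_{2^{-k}}*x$, where $\Lambda(s)=\prod_i(1-|s_i|)_+$. The positive families indexed by $|k|\le n$ that have a majorant of norm at most $C_r\|x\|_r$ form a convex set. It is closed, because balls of $L_r(\N)$ are weakly compact. This set contains $(\E_k^yx)_k$ for every $y$, hence also $(\Lambda_{2^{-k}}*x)_k$. Taking a weak cluster point as $n\to\infty$, we get one majorant for all $k\in\mathbb Z$. Finally, $\Po_\e\lesssim\sum_{j\ge0}2^{-j}\Lambda_{2^{i+j}}$ when $2^{i}\le\e<2^{i+1}$.
\end{proof}

Section \ref{sec-spaces} recalls the definitions and contains the local estimate and the Carleson estimate. Section \ref{sec-dual} proves the duality theorem and then its corollary.

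\section{Operator-valued local Hardy spaces}\label{sec-spaces}

\subsection{The spaces $\h_p^c$}
Give the cone $\widetilde\Gamma=\{(t,\e):|t|<\e<1\}$ the measure $dt\,d\e/\e^{d+1}$. For $1\le p<\infty$, the space $\h_p^c=\h_p^c(\R,\M)$ consists of those $f\in L_1(\M;\Rd^c)+L_\infty(\M;\Rd^c)$ for which
\[
\|f\|_{\h_p^c}=\|s^c(f)\|_p+\|\Po*f\|_p<\infty,\qquad s^c(f)(s)^2=\int_{\widetilde\Gamma}|\Phi_\e*f(s+t)|^2\frac{dt\,d\e}{\e^{d+1}}.
\]
From now on $H=L_2(\widetilde\Gamma)\oplus\mathbb C$, and
\[
\fE f(s)=\Big(\big(\Phi_\e*f(s+t)\big)_{(t,\e)\in\widetilde\Gamma}\,,\ \Po*f(s)\Big).
\]
Thus $\|f\|_{\h_p^c}\approx\|\fE f\|_{L_p(\N;H^c)}$.

Let $\T=C_c(\R)\otimes S_\M$ be the algebraic tensor product. It is dense in $L_p(\N)$ and in $L_p(\M;\Wd^c)$. For $f\in\T$ and $g\in L_1(\M;\Rd^c)+L_\infty(\M;\Rd^c)$ we have the Calder\'on formula
\begin{equation}\label{calderon}
\tau\int fg^*=\tau\int(\Po*f)\big((\Po-2\Phi)*g\big)^*+4\lim_{\delta\to0}\int_\delta^1\tau\int(\Phi_\e*f)(\Phi_\e*g)^*\,ds\,\frac{d\e}\e .
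\end{equation}
The kernels $\Po$ and $\Po-2\Phi$ may be interchanged in the first term on the right.

To see this, let $\eta=\Po*(\Po-2\Phi)$, so that $\widehat\eta(\xi)=(1+4\pi|\xi|)e^{-4\pi|\xi|}$. Differentiating $\widehat\eta(\delta\xi)$ in $\delta$ gives $\eta_\delta=\eta+4\int_\delta^1\Phi_\e*\Phi_\e\frac{d\e}\e$. Since $\int\eta=1$ and $|\eta|\lesssim\Po$, for $\varphi\in C_c(\R)$ the functions $\eta_\delta*\varphi$, $\delta\le1$, are dominated by a multiple of $\Po$ and converge pointwise to $\varphi$. Hence they converge in $\Wd$. Pairing with $g$ and using Fubini's theorem gives \eqref{calderon}.

\subsection{The spaces $\bmo_q^c$}
Let $2<q\le\infty$ and $g\in L_q(\M;\Rd^c)$. A positive $a\in L_{q/2}(\N)$ is a \emph{majorant} for $g$ if, for every cube $Q$ and almost every $s\in Q$,
\begin{equation}\label{majorant}
\frac1{|Q|}\int_Q|g-g_Q|^2\le a(s)\ \text{ when }|Q|<1,\qquad \int_Q|g|^2\le a(s)\ \text{ when }|Q|=1.
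\end{equation}
The space $\bmo_q^c=\bmo_q^c(\R,\M)$ consists of the $g$ that have a majorant, with norm $\|g\|_{\bmo_q^c}=\inf\|a\|_{q/2}^{1/2}$. In \cite{XX} the two conditions have separate majorants; adding them shows that the norms are equivalent. If $q=\infty$, we may take $a$ to be a scalar, and the space is $\bmo^c(\R,\M)$.

\begin{lem}\label{local}
Let $Q$ be a cube of side $r$, let $H_0,H_1$ be Hilbert spaces, and let $K:L_2(\R;H_0)\to L_2(Q;H_1)$ have norm $\lesssim1$. Suppose that on functions vanishing on $2Q$ it is given by a kernel satisfying
\[
\|K(v,t)\|\lesssim r\,|t-c_Q|^{-d-1},\qquad v\in Q,\ t\notin2Q.
\]
Then $K$ extends continuously to $L_2(\Po;H_0)$, and every $u\in L_q(\M;L_2(\Po;H_0)^c)$ satisfies
\[
\frac1{|Q|}\int_Q|Ku|^2\lesssim\Po_r*|u|^2(s),\qquad s\in Q.
\]
\end{lem}

\begin{proof}
By \eqref{transfer} and density we may take $\M=\mathbb C$ and $u\in L_2(\R;H_0)$. For $t\in2Q$ we have $\Po_r(s-t)\approx|Q|^{-1}$, so the $L_2$-bound handles $u1_{2Q}$. For $t\notin2Q$ we have $\Po_r(s-t)\approx r|t-c_Q|^{-d-1}$. Therefore, for $v\in Q$,
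\[
\|K(u1_{\R\setminus2Q})(v)\|^2\lesssim\big(\Po_r*\|u\|(s)\big)^2\le\Po_r*\|u\|^2(s).\qedhere
\]
\end{proof}

In the rest of the paper $\lambda$ is the least power of $2$ with $\lambda\ge2\sqrt d$.

\begin{lem}\label{carleson}
Let $a$ be a majorant for $g$, and put $b=a+\Po*a$. Then $\Po*|g|^2\lesssim b$. Moreover, for every cube $Q$ of side $r=2^{-n}\le1$ and almost every $s\in Q$,
\begin{equation}\label{carl}
\frac1{|Q|}\int_Q\int_0^{\lambda r}|\Phi_\e*g(t)|^2\,\frac{d\e}\e\,dt\lesssim b(s).
\end{equation}
\end{lem}

\begin{proof}
On each unit cube $Q'$ the function $\Po(s-\cdot)$ is comparable to a constant, and $\int_{Q'}|g|^2\le\int_{Q'}a$. Summing over a tiling gives $\Po*|g|^2\lesssim\Po*a$.

By \eqref{size} and \eqref{planch}, Lemma \ref{local} applies to $Ku=(\Phi_\e*u)_{0<\e<\lambda r}$, with $H_1=L_2((0,\lambda r),d\e/\e)$. This operator annihilates constants. So the left side of \eqref{carl} is $\lesssim\Po_r*|g-g_Q|^2(s)$.

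Let $Q_j=2^jQ$ for $0\le j\le n$, so that $|Q_n|=1$. By \eqref{majorant}, both $|Q_j|^{-1}\int_{Q_j}|g-g_{Q_j}|^2$ and $|g_{Q_n}|^2$ are at most $a(s)$. Hence $|g_{Q_j}-g_{Q_{j-1}}|^2\le2^da(s)$, and telescoping gives
\[
\frac1{|Q_j|}\int_{Q_j}|g-g_Q|^2\lesssim(j+1)^2a(s),\qquad|g_Q|^2\lesssim(n+1)^2a(s).
\]
By \eqref{size}, $\Po_r(s-\cdot)\lesssim\sum_{j=0}^n2^{-j}|Q_j|^{-1}1_{Q_j}+2^{-n}\Po(s-\cdot)$. We conclude that
\[
\Po_r*|g-g_Q|^2(s)\lesssim\sum_{j=0}^n2^{-j}(j+1)^2a(s)+2^{-n}\big(\Po*|g|^2(s)+|g_Q|^2\big)\lesssim b(s).\qedhere
\]
\end{proof}

\section{The dual of $\h_p^c$ for $1\le p<2$}\label{sec-dual}

Throughout this section $1\le p<2$, and $q$ is the conjugate index.

\subsection{The adjoint map}
By \eqref{planch}, $\fE$ is bounded from $L_2(\R)$ to $L_2(\R;H)$. Let $\fE^*$ be its adjoint.

\begin{prop}\label{adjoint}
The space $L_p(\M;\Wd^c)$ is continuously included in $\h_p^c$. The operator $\fE^*$ extends to a bounded map from $L_q(\N;H^c)$ to $\bmo_q^c$, and
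\[
\la\fE f,h\ra=\tau\int f\,(\fE^*h)^*,\qquad f\in L_p(\M;\Wd^c),\ h\in L_q(\N;H^c).
\]
\end{prop}

\begin{proof}
The convolution kernel of $\fE$ is $\fk(s)=\big((\Phi_\e(s+t))_{(t,\e)},\Po(s)\big)$. On $\widetilde\Gamma$ we have $\e+|s+t|\approx\e+|s|$, so \eqref{size} gives
\[
\|\fk(s)\|_H^2+\|\nabla\fk(s)\|_H^2\lesssim\int_0^1\Big(\frac{\e}{(\e+|s|)^{2d+2}}+\frac{\e}{(\e+|s|)^{2d+4}}\Big)d\e+\Po(s)^2\lesssim|s|^{-2d-2}.
\]
Thus Lemma \ref{local} applies to $Ku=\fE^*u$ when $|Q|=1$. By the mean value theorem it also applies to $Ku=\fE^*u-(\fE^*u)_Q$ for every $Q$. For $s\in Q$ we obtain
\begin{equation}\label{sharp}
\begin{split}
\int_Q|\fE^*u|^2&\lesssim\Po*|u|^2(s)\qquad\text{if }|Q|=1,\\
\frac1{|Q|}\int_Q|\fE^*u-(\fE^*u)_Q|^2&\lesssim\Po_{l(Q)}*|u|^2(s).
\end{split}
\end{equation}

In the first inequality take the unit cube centered at $s$, and integrate against $\Po(s)\,ds$. As $\Po*\Po\le2\Po$, this shows that $\fE^*:L_2(\Po;H)\to\Rd$ is bounded. By duality, so is $\fE:\Wd\to L_2(1/\Po;H)$. Let these operators act on columns and use \eqref{incl}. This gives the inclusion in $\h_p^c$, the fact that $\fE^*h\in L_q(\M;\Rd^c)$, and the pairing identity.

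Finally, apply Lemma \ref{maximal} to $x=|h|^2\in L_{q/2}(\N)$. By \eqref{sharp}, a constant multiple of $\widetilde x$ is a majorant for $\fE^*h$.
\end{proof}

\subsection{Duality}
For $k\ge0$, let $\D_k$ be the family of dyadic cubes of side $2^{-k}/\lambda$, let $\E_k$ be the averaging operator over $\D_k$, and let $I_k=(2^{-k-1},2^{-k})$.

\begin{lem}\label{tent}
Let $e\in\M$ be a projection of finite trace. Let $F$ and $G$ be strongly measurable functions on $\R\times(0,1)$, with values in $e\M e$ and $L_q(\M)$ respectively, and bounded on each box $Q\times I_k$, $Q\in\D_k$. Put
\[
x_k=\E_k\int_{I_k}|F(\cdot,\e)|^2\frac{d\e}\e,\qquad y_k=\E_k\int_{I_k}|G(\cdot,\e)|^2\frac{d\e}\e .
\]
If $b\in L_{q/2}(\N)$ satisfies $\E_j\sum_{k=j}^ny_k\le b$ whenever $0\le j\le n$, then
\[
\Big(\int_0^1\int_{\R}|\tau(FG^*)|\,ds\,\frac{d\e}\e\Big)^2\le\frac2p\,\|b\|_{q/2}\ \sup_n\Big\|\sum_{k=0}^nx_k\Big\|_{p/2}.
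\]
\end{lem}

\begin{proof}
Fix $n$, a finite union $\Omega$ of cubes of $\D_0$, and $\delta>0$. Put $\theta=p/2$, $X_{-1}=\delta e$ and $X_k=X_{k-1}+x_k$. Powers of $X_k$ are taken in $e\M e$. For $\e\in I_k$ write
\[
FG^*=\big(FX_k^{(\theta-1)/2}\big)\big(GX_k^{(1-\theta)/2}\big)^*.
\]
Since $X_k$ is constant on the cubes of $\D_k$, the Cauchy--Schwarz inequality gives
\[
\Big(\int_{2^{-n-1}}^1\int_\Omega|\tau(FG^*)|\,ds\,\frac{d\e}\e\Big)^2\le\sum_{k=0}^n\tau\int_\Omega x_kX_k^{\theta-1}\cdot\sum_{k=0}^n\tau\int_\Omega y_kX_k^{1-\theta}=:A\cdot B.
\]

By concavity, $\theta(\beta-\alpha)\beta^{\theta-1}\le\beta^\theta-\alpha^\theta$ for $\alpha,\beta>0$. Integrate this against the positive measure $\tau(\mu_{k-1}(d\alpha)\mu_k(d\beta))$, where $\mu_k$ is the spectral measure of $X_k(s)$ in $e\M e$. The result is Klein's inequality
\[
\theta\,\tau(x_kX_k^{\theta-1})\le\tau(X_k^\theta-X_{k-1}^\theta).
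\]
Summing over $k$ gives $A\le\theta^{-1}\tau\int_\Omega X_n^\theta$.

Next let $d_0=X_0^{1-\theta}$ and $d_j=X_j^{1-\theta}-X_{j-1}^{1-\theta}$ for $j\ge1$. Each $d_j$ is constant on the cubes of $\D_j$, and is positive because $t^{1-\theta}$ is operator monotone. Hence
\[
B=\sum_{j=0}^n\tau\int_\Omega d_j\,\E_j\sum_{k=j}^ny_k\le\tau\int_\Omega X_n^{1-\theta}\,b\le\Big(\tau\int_\Omega X_n^\theta\Big)^{\frac{1-\theta}\theta}\|b\|_{q/2}.
\]
The last step is H\"older's inequality, since $\theta/(1-\theta)$ is conjugate to $q/2$. Therefore $AB\le\theta^{-1}\|X_n1_\Omega\|_{p/2}\|b\|_{q/2}$. Let $\delta\to0$, then $\Omega\uparrow\R$ and $n\to\infty$.
\end{proof}

We can now prove the duality theorem.

\begin{thm}[Xia--Xiong]\label{main}
Let $1\le p<2$ and $\frac1p+\frac1q=1$. Then
\[
\h_p^c(\R,\M)^*=\bmo_q^c(\R,\M)
\]
in the following sense. The subspace $L_p(\M;\Wd^c)$ is dense in $\h_p^c$, and for each $g\in\bmo_q^c$ the formula
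\[
\ell_g(f)=\tau\int_{\R}f(s)g(s)^*\,ds,\qquad f\in L_p(\M;\Wd^c),
\]
determines a bounded functional on $\h_p^c$. Every bounded functional is $\ell_g$ for exactly one $g\in\bmo_q^c$, and $\|\ell_g\|\approx\|g\|_{\bmo_q^c}$.
\end{thm}

\begin{proof}
\emph{Step 1: $\ell_g$ is bounded.} Let $f\in\T$, let $a$ be a majorant for $g$, and put $b=a+\Po*a$. Then $\|b\|_{q/2}\le2\|a\|_{q/2}$. We estimate the two terms on the right of \eqref{calderon}. By \eqref{size} and Lemma \ref{carleson},
\[
|(\Po-2\Phi)*g|^2\lesssim\Po*|g|^2\lesssim b,
\]
so the modulus of the first term is $\lesssim\|\Po*f\|_p\|b\|_{q/2}^{1/2}$.

For the second term, apply Lemma \ref{tent} to $F(s,\e)=\Phi_\e*f(s)$ and $G(s,\e)=\Phi_\e*g(s)$. Both are continuous, and $F$ takes values in a corner of finite trace. Inequality \eqref{carl} for the cubes of $\D_j$ gives $\E_j\sum_{k=j}^ny_k\lesssim b$. If $s,t\in Q\in\D_k$ and $\e\in I_k$, then $|t-s|<\e$ and $|Q|^{-1}\le\lambda^d\e^{-d}$. Thus the disjoint boxes $Q\times I_k$ with $s\in Q$ lie in the cone with vertex $s$, and
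\[
\sum_{k=0}^nx_k(s)\le\lambda^ds^c(f)(s)^2.
\]
So the modulus of the second term is $\lesssim\|s^c(f)\|_p\|b\|_{q/2}^{1/2}$. Taking the infimum over $a$, we get
\[
|\ell_g(f)|\lesssim\|f\|_{\h_p^c}\|g\|_{\bmo_q^c}.
\]
By Proposition \ref{adjoint}, both sides are continuous in $f\in L_p(\M;\Wd^c)$. The inequality therefore extends from $\T$ to that space.

\smallskip
\emph{Step 2: representation.} Let $\ell\in(\h_p^c)^*$. The Hahn--Banach theorem gives $h\in L_q(\N;H^c)$ of norm $\lesssim\|\ell\|$ with $\ell(f)=\la\fE f,h\ra$ for all $f\in\h_p^c$. Put $g=\fE^*h$. By Proposition \ref{adjoint}, $\|g\|_{\bmo_q^c}\lesssim\|\ell\|$, and $\ell=\ell_g$ on $L_p(\M;\Wd^c)$. This determines $g$, because $L_q(\M;\Rd^c)$ is the dual of $L_p(\M;\Wd^c)$.

\smallskip
\emph{Step 3: density.} Suppose that $\ell=\la\fE\,\cdot\,,h\ra$ vanishes on $L_p(\M;\Wd^c)$, and let $f\in\h_p^c$. We must show that $\ell(f)=0$. The function $\omega(y)=\la\fE f(\cdot-y),h\ra$ is bounded and continuous, since $p<\infty$. Hence its Poisson integral at the origin,
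\[
U(r)=\int\Po_r\,\omega=\la\Po_r*\fE f,h\ra,
\]
is real analytic on $(0,\infty)$ and tends to $\ell(f)$ as $r\to0$.

Let $1\le\rho\le2$. The map $v\mapsto\fE(\Po_\rho*v)$ is convolution with
\[
\fk^\rho(s)=\Big(\big(\tfrac\e{\e+\rho}\Phi_{\e+\rho}(s+t)\big)_{(t,\e)},\ \Po_{1+\rho}(s)\Big),
\]
and $\|\fk^\rho(s)\|_H\lesssim\Po(s)$ by \eqref{size}. So $v\mapsto\la\fk^\rho*v,h\ra$ is a bounded functional on $L_p(\N)$. It vanishes on $\T$, because $\Po_\rho*v\in\Wd\otimes S_\M$ for $v\in\T$. Thus it vanishes on all of $L_p(\N)$. Taking $v=\Po*f$ and using the semigroup law, we get $U(1+\rho)=0$. By analyticity $U=0$, and so $\ell(f)=0$.
\end{proof}

\subsection{The identity $\h_q^c=\bmo_q^c$}
The other duality statements of \cite{XX} follow quickly. Here, and only here, we use the noncommutative Stein inequality \cite[Theorem 2.3]{PX97}: for $1<p<\infty$,
\[
\Big\|\Big(\sum_k|\E_k\xi_k|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_k|\xi_k|^2\Big)^{1/2}\Big\|_p .
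\]

\begin{cor}
Let $1<p<2$. Then $\h_q^c=\bmo_q^c$ with equivalent norms. Consequently $(\h_p^c)^*=\h_q^c$, and $(\h_q^c)^*$ is the completion of $\h_p^c$.
\end{cor}

\begin{proof}
Lemma \ref{maximal} gives $\|v\|_{\bmo_q^c}\lesssim\|v\|_q$ for $v\in L_q(\N)$. So Theorem \ref{main} implies $\|f\|_p\lesssim\|f\|_{\h_p^c}$ for $f\in\T$. Let $g\in\h_q^c$, and use \eqref{calderon} with $\Po$ and $\Po-2\Phi$ interchanged. By Fubini's theorem and H\"older's inequality,
\[
\Big|\tau\int fg^*\Big|\lesssim\|f\|_p\|\Po*g\|_q+\|s^c(f)\|_p\|s^c(g)\|_q\lesssim\|f\|_{\h_p^c}\|g\|_{\h_q^c}.
\]
Theorem \ref{main} now shows that $\|g\|_{\bmo_q^c}\lesssim\|g\|_{\h_q^c}$.

Conversely, let $g\in\bmo_q^c$, and keep $G$, $y_k$ and $b$ from Step 1. Given $\xi_0,\dots,\xi_n\in\T$, apply Lemma \ref{tent} to the two functions equal to $\E_k\xi_k$ and $y_k^{1/2}$ on $\R\times I_k$ for $k\le n$, and to zero elsewhere. With Stein's inequality this gives
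\[
\Big|\sum_{k=0}^n\tau\int\xi_k\,y_k^{1/2}\Big|\lesssim\Big\|\Big(\sum_{k=0}^n|\xi_k|^2\Big)^{1/2}\Big\|_p\|b\|_{q/2}^{1/2}.
\]
By duality, $\|\sum_ky_k\|_{q/2}\lesssim\|b\|_{q/2}$. Now let $w\ge0$ have norm one in $L_{(q/2)'}(\N)$, and let $\widetilde w$ be given by Lemma \ref{maximal}. For $\e\in I_k$, \eqref{size} gives $\Po_\e*w\lesssim\E_k(\Po_\e*w)\le\E_k\widetilde w$. Therefore
\[
\tau\int s^c(g)^2w\lesssim\int_0^1\tau\int|G(\cdot,\e)|^2\,(\Po_\e*w)\,\frac{d\e}\e\lesssim\sum_k\tau\int y_k\widetilde w\lesssim\|b\|_{q/2}.
\]
Since also $|\Po*g|^2\lesssim b$, we obtain $\|g\|_{\h_q^c}\lesssim\|g\|_{\bmo_q^c}$.

The duality statements follow from Theorem \ref{main}, because $\fE$ embeds $\h_p^c$ in the reflexive space $L_p(\N;H^c)$.
\end{proof}

\end{document}
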